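# Varieties of aperiodic monoids whose subvariety lattice is modular

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all varieties of aperiodic monoids whose subvariety lattice is modular. We do the same for overcommutative varieties and for varieties of monoids with central idempotents.

## 1. Background and overview

We call a variety $\mathbf V$ *modular* or *distributive* when its subvariety lattice $\mathfrak L(\mathbf V)$ has that property.

The modular varieties of semigroups were determined by Volkov [10]. For monoids, attention has centred on the distributive law. Gusev described the distributive varieties of *aperiodic* monoids (those without non-trivial subgroups), first when idempotents are central [1], then when they commute [2], and finally in general [3].

Much less is known about the modular law. Completely regular varieties are modular, as a consequence of Pastijn's theorem [9]; see [5]. Gusev and Lee [4, Proposition 3.1] showed that the Rees quotient monoid $M(x^2y,yx^2)$ generates a modular non-distributive variety, and many non-modular examples appear in [1–3]. The survey [5, Section 6.3] asks for a description of the modular varieties with central idempotents and of the modular overcommutative varieties.

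We answer both questions, and we extend the main theorems of [2] and [3] from the distributive law to the modular one. One class of monoid varieties is left open: the non-completely regular varieties that satisfy an identity $x^2\approx x^{2+n}$, contain a non-trivial group, and have non-central idempotents.

The words used in Section 4 are modelled on constructions in [1–3]. The sorting argument of Section 5 follows [2, 8], and the last step of the proof adapts [6, Lemma 2.19]. The parts of the proofs in [2, 3] on which we rely are stated in Subsection 3.3.

Section 2 states the theorem and Section 3 collects preliminaries. Section 4 exhibits obstructions to modularity. Section 5 analyses the identities that define subvarieties, and Section 6 proves the theorem.

## 2. The main result

A letter is *simple* in a word if it occurs there once, and *multiple* if it occurs more often. The simple letters cut a word into *blocks*. The superscript $\delta$ denotes the left-right dual. A word with an underlined pair of letters stands for the identity that transposes this pair. Put
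$$
\begin{array}{lll}
\sigma_1:\ \underline{xy}zxty, & \sigma_2:\ xzyt\underline{xy}, & \sigma_3:\ xz\underline{xy}ty,\\
\kappa_0:\ \underline{xy}x^2ty, & \kappa_1:\ \underline{xy}tysx^2, & \kappa_2:\ \underline{xy}tx^2y,\\
\kappa_3:\ \underline{xy}tx^2sy, & \kappa_4:\ \underline{xy}txsxy, & \kappa_5:\ \underline{xy}txysx,\\
\lambda_0:\ yt\underline{xy}x^2, & \lambda_1:\ yt\underline{xy}sx^2, & \lambda_2:\ ytxs\underline{xy}x,\\
\lambda_3:\ xtys\underline{xy}x, & \mu_1:\ yt\underline{xy}xsx, & \mu_2:\ \underline{xy}xtxsy.
\end{array}
$$
In the following systems, $\mathbf p,\mathbf q,\mathbf s$ are arbitrary words. The word $\mathbf r$ is any word whose letters differ from $x,y$ and are multiple in the identity concerned.

- $Z_n$ consists of $x^ny\approx x^iyx^{n-i}$ for $0\le i<n$.
- $Z_n'$ consists of $x^2\approx x^{2+n}$ and $x^{2n}y\approx yx^{2n}$.
- $\Lambda$ consists of the identities $\mathbf p\,\underline{xy}\,\mathbf q\,x\mathbf ry\,\mathbf s$ and their duals.
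- $\Gamma_1$ consists of the identities $\mathbf p\,x\mathbf rx\,\mathbf s\approx\mathbf p\,x^2\mathbf r\,\mathbf s$.
- $\Gamma_2$ consists of $\sigma_3$, the identities (2.1), and the identities (2.2) together with their duals:

$$\mathbf p\,x\mathbf rx^2\,\mathbf s\approx\mathbf p\,x^3\mathbf r\,\mathbf s,\tag{2.1}$$
$$\mathbf p\,\underline{xy}\,\mathbf rx\,\mathbf s,\quad\text{where $y$ occurs at least twice in }\mathbf s.\tag{2.2}$$

The systems $\varepsilon_i,\Theta_i,\Psi_i$ are given by the table below. Where it says "or", either choice is allowed.

| $i$ | $\varepsilon_i$ | $\Theta_i$ | $\Psi_i$ |
|---|---|---|---|
| 1 | $xyxzx\approx x^3yz$ | $\varnothing$ | $\varnothing$ |
| 2 | $xyxzx\approx xyx^2z$ | $\kappa_0$ or $\kappa_2$ | $\lambda_0$ |
| 3 | $xyxzx\approx xyzx^2$ | $\kappa_0$ or $\kappa_2$ | $\lambda_0,\lambda_0^\delta$ |
| 4 | $x^2yx\approx x^3y$ | $\kappa_1$, and $\kappa_3$ or $\kappa_4$ | $\kappa_1,\lambda_1,\lambda_2,\lambda_3$ |
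| 5 | $x^2yx\approx xyx^2$ | $\kappa_3$, and $\kappa_1$ or $\kappa_5$ | $\mu_1,\mu_2,\mu_1^\delta,\mu_2^\delta$ |
| 6 | $x^2yx\approx yx^3,\ xyx^2\approx x^3y$ | $\varnothing$ | $\varnothing$ |
| 7 | $xyx^2\approx yx^3$ | $\varnothing$ | not used |

**Theorem 2.1.** *Let $\mathbf V$ be a variety of monoids that is aperiodic, or has central idempotents, or satisfies no non-trivial identity $x^2\approx x^{2+n}$. Then $\mathbf V$ is modular if and only if it is completely regular, or it is aperiodic and distributive, or one of $\mathbf V,\mathbf V^\delta$ is contained, for some $n\ge2$, in one of the varieties*
$$
\begin{aligned}
\mathbf A_n&=\operatorname{var}\{Z_n,\ x^2y\approx xyx\},\\
\mathbf B_{n,i}&=\operatorname{var}\{Z_n,\ \sigma_2,\ \sigma_3,\ x^2y^2\approx y^2x^2,\ \varepsilon_i,\ \Theta_i\}&&(1\le i\le7),\\
\mathbf C_{n,i}&=\operatorname{var}\{Z_n,\ \Lambda,\ \Gamma,\ \varepsilon_i,\ \Psi_i\}&&(1\le i\le6),\\
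\mathbf G_n&=\operatorname{var}\{Z_n',\ \sigma_2,\ \sigma_3\},\\
\mathbf H_n&=\operatorname{var}\{Z_n',\ \Lambda,\ \Gamma_1\},
\end{aligned}
$$
*where $\Gamma$ is any of $\Gamma_1,\Gamma_1^\delta,\Gamma_2,\Gamma_2^\delta$.*

The aperiodic distributive varieties are listed in [3, Theorem 2.1], so the description is explicit. The proof also gives the following.

**Corollary 2.2.** *Let $\mathbf V$ be as in Theorem 2.1, modular and not completely regular. Then $\mathfrak L(\mathbf V)$ embeds in a power of the five-element diamond, and $\mathbf V$ is distributive if and only if $M(x^2y,yx^2)\notin\mathbf V$.*

## 3. Preliminaries

### 3.1. Words and deduction

Fix a variety $\mathbf V$. Words are *equivalent*, written $\mathbf u\sim\mathbf v$, if $\mathbf V$ satisfies $\mathbf u\approx\mathbf v$. A *theory* is a fully invariant congruence containing $\sim$. The theories form the lattice dual to $\mathfrak L(\mathbf V)$, and $[\Sigma]$ is the least theory containing $\Sigma$.

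A set of words is *stable* under a theory if it is a union of its classes. An *isoterm* is a word that forms a class by itself. If no theory is named, $\sim$ is meant. Recall that $M(W)\in\mathbf V$ exactly when all words in $W$ are isoterms [2, Lemma 3.2].

If $xy$ is not an isoterm, then $\mathbf V$ is commutative or completely regular. If it is, equivalent words have the same multiple letters and the same sequence of simple letters.

An *instance* of $\mathbf s$ is a word $\mathbf a\phi(\mathbf s)\mathbf b$, where $\phi$ is a substitution. A *step* by $\mathbf s\approx\mathbf t$ passes between $\mathbf a\phi(\mathbf s)\mathbf b$ and $\mathbf a\phi(\mathbf t)\mathbf b$. It is *idle* if these words are equivalent. A word is *linear* if no letter is repeated in it.

We shall often use two observations.

- The identity $\sigma_3$ transposes adjacent occurrences of two multiple letters, unless both are first occurrences or both are last occurrences.
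- Under $\sigma_2$ and $\sigma_3$, a non-first occurrence commutes with every multiple letter.

The *profile* of a multiple letter $x$ in $\mathbf w$ is obtained by deleting the other multiple letters. It has the form
$$\langle e_0,\dots,e_r\rangle=x^{e_0}t_1x^{e_1}\cdots t_rx^{e_r}.$$
We say that $x$ is *gathered* if its occurrences in each block are consecutive. Then $\mathbf w$ is an instance of the profile, so an identity between profiles can be applied to $\mathbf w$ without moving other letters.

### 3.2. Consequences of the modular law

Given words $\mathbf v,\mathbf v_1,\mathbf v_2,\mathbf v_{12}$, a *1-step* is a step by $\mathbf v\approx\mathbf v_1$ or $\mathbf v_2\approx\mathbf v_{12}$. A *2-step* is a step by $\mathbf v\approx\mathbf v_2$ or $\mathbf v_1\approx\mathbf v_{12}$.

**Lemma 3.1.** *The variety $\mathbf V$ is not modular if there are substitutions $\rho_1,\rho_2$ such that:*

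1. *$\rho_1(\mathbf v)\not\sim\rho_1(\mathbf v_1)$;*
2. *2-steps are idle on the class of $\rho_1(\mathbf v)$, and 1-steps are idle on the class of $\rho_2(\mathbf v)$;*
3. *if $\rho_i(\mathbf u)\sim\rho_i(\mathbf v)$ for $i=1,2$, then every step from $\mathbf u$ by $\mathbf v_2\approx\mathbf v_{12}$ becomes idle under $\rho_1$.*

*Proof.* Let $\beta$ and $\gamma$ be the theories generated by the 1-steps and the 2-steps, and let $\alpha=[\mathbf v_2\approx\mathbf v_{12}]\subseteq\beta$. The set of words $\mathbf u$ in (3) is stable under $\alpha$ and under $\beta\cap\gamma$. It contains $\mathbf v$ but not $\mathbf v_1$. However, $\mathbf v\mathrel\gamma\mathbf v_2\mathrel\alpha\mathbf v_{12}\mathrel\gamma\mathbf v_1$, so $(\mathbf v,\mathbf v_1)\in\beta\cap(\alpha\vee\gamma)$. ∎

In the next two lemmas, $\mathbf V$ is modular and $xy$ is an isoterm.

**Lemma 3.2.** *Let $\Sigma\cup\{\mathbf u\approx\mathbf v\}$ consist of consequences of $\sigma_1,\sigma_2,\sigma_3$, and let $\gamma$ be a theory with $(\mathbf u,\mathbf v)\in[\Sigma]\vee\gamma$. Then $\mathbf v$ can be reached from $\mathbf u$ by steps from $\gamma$ and $\Sigma$, with $\Sigma$ applied only to words whose profiles are equivalent to those of $\mathbf u$.*

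*Proof.* The theory $\beta=[\sigma_1,\sigma_2,\sigma_3]$ preserves profiles up to equivalence, and $\beta\cap([\Sigma]\vee\gamma)=[\Sigma]\vee(\beta\cap\gamma)$. ∎

**Lemma 3.3.** *Every completely regular subvariety $\mathbf X$ of $\mathbf V$ is commutative.*

*Proof.* Otherwise $\operatorname{var}M(x)\vee\mathbf X$ contains $M(xy)$, whereas $\mathbf X\wedge\operatorname{var}M(xy)\subseteq\operatorname{var}M(x)$. This violates the modular law. ∎

### 3.3. Two known results

Put $\Phi=\{x^2\approx x^3,\ x^2y^2\approx y^2x^2\}$ and $x^+=\{x^k:k\ge1\}$. The system $\Phi_2$ of [2] consists of identities of the form
$$\mathbf p\,x\,z_1y_1^2\cdots z_{k-1}y_{k-1}^2\,z_k\,x\,\mathbf s\approx\mathbf p\,x\,z_1y_1^2x\cdots z_{k-1}y_{k-1}^2x\,z_k\,x\,\mathbf s,$$
in which each $z_i$ also occurs in $\mathbf{ps}$.

**Proposition 3.4** ([2, Section 8]). *Let $\mathbf V$ be a modular variety that satisfies $\Phi$ and has $xy$ as an isoterm. Then $\mathbf V$ is distributive, unless one of $\mathbf V,\mathbf V^\delta$ violates $\Phi_2$, satisfies $x^2yx\approx x^2yx^2$, and is in one of the following situations:*

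- (a) *$xyx\approx xyx^2$ holds, and the sets $xyx^+$ and $xx^+y$ are stable;*
- (b) *$xyx$ is an isoterm and $xyx^2\approx x^2yx$ holds;*
- (c) *$xyx$ is an isoterm, $xyx^+$ is stable, and $yx^2ty\approx xyx^2ty$ and $ytyx^2\approx ytxyx^2$ hold.*

This is what the necessity argument of [2] proves for a modular variety. Once $\Phi$ is established there, distributivity is used in only two ways. Propositions 6.1, 6.14, 6.17 and 6.18 of [2] are invoked, and these assert non-modularity. Propositions 6.2, 6.4, 6.6, 6.8–6.10 and 6.12 are invoked solely to obtain $\Phi_2$. This happens before Case 1, in Case 3.1 and in Case 3.2, where (a), (b) and (c) hold respectively.

**Proposition 3.5** ([3]). *A modular variety satisfying $xyx\approx x^2yx\approx xyx^2$ and $(xy)^2\approx(yx)^2$ is distributive.*

Indeed, Lemma 4.3 and Proposition 5.2 of [3], with their duals, place it inside the distributive variety $\mathbf D_{15}$ of that paper.

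## 4. Certain varieties with a non-modular subvariety lattice

### 4.1. Frames

A *frame* is a word $\mathbf p\,t\,\mathbf m\,t'\,\mathbf s$ of the following kind. The letters $t,t'$ are simple, and $\mathbf m$ is a block, called the *core*. The words $\mathbf p,\mathbf s$ are products of *outer factors* $t_zzt_z'$, where $t_z,t_z'$ are simple and $z$ has exactly one further occurrence, lying in the core.

Such a letter $z$ is a *pin*. It has type $F$ if its first occurrence is in the core, and type $S$ if its second one is. The symbol $E$ denotes the square of a letter that occurs nowhere else. We may describe a core by a sequence such as $FES$, leaving the order of the outer factors arbitrary.

Pins are deleted together with their outer factors. Since identities survive the deletion of letters, we may *pad* a core with new pins and squares when proving an identity.

In this section either $xyx$ is an isoterm, or situation (a) of Proposition 3.4 holds and only pins of type $F$ are used. In a word equivalent to a frame, each pin $z$ then occurs once in the core and otherwise only between $t_z$ and $t'_z$. In situation (a) the exponent of the outer occurrence is immaterial, and we ignore it.

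**Lemma 4.1.** *Let the pins of $\mathbf u$ be placed as just described. Let $\phi$ map a frame to a factor of $\mathbf u$, and a factor $\mathbf r$ of its core into the core of $\mathbf u$. Then each pin $z$ in $\phi(\mathbf r)$ lies in the image of a pin $\psi(z)$ of $\mathbf r$. The map $\psi$ is injective and preserves types, the order in the core, and the order of outer factors.*

*Proof.* The image of a letter repeated in the core cannot contain $z$. So $z$ lies in the image of a pin. That image occurs again in the outer block of $z$, which contains no other pin. ∎

We say that the pins of $\mathbf r$ *cover* those of $\phi(\mathbf r)$.

A frame is *closed* if its core begins with a pin $c$ and ends with a pin $d$, and in every equivalent word the other letters of the core that are not pins stay in the core, which still begins with $c$ and ends with $d$. It is *firm* if, moreover, only the exponents of the squares can change.

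A core $\mathbf q$ is *repeatable* if, for some possibly empty connector $\mathbf h$, all frames with core $\mathbf q$ or
$$\mathbf Q=\mathbf q_1\mathbf h_1\mathbf q_2\mathbf h_2\mathbf q_3\mathbf h_3\mathbf q_4$$
are closed. Here subscripts denote disjoint copies. It is *firmly repeatable* if these frames are firm. Two examples will be used.

- If $xyx$ is an isoterm and $\sigma_3$ fails, then alternating sequences of $F$ and $S$ are firmly repeatable.
- Suppose that $F$ pins keep their mutual order and stay in front of the non-pins that they precede, and dually for $S$ pins. Then every core beginning and ending with $FES$ is repeatable. Indeed, $c$ precedes all other $F$ pins and all non-pins, hence the first $S$ pin, hence all $S$ pins. The argument for $d$ is dual.

Given a frame with repeatable core $\mathbf q$, arrange the outer factors of $\mathbf Q$ on each side in the following groups: those of the connectors, then those of $\mathbf q_1,\mathbf q_3,\mathbf q_4,\mathbf q_2$. Each copy keeps the given order.

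Add pins $c'$ and $d'$ at the left and right ends of $\mathbf Q$, with outer factors immediately before those of $c_4$ and $d_1$ respectively. Then $c'\mathbf Qd'$ contains two more copies of $\mathbf q$, namely $\mathbf q_4$ with $c'$ in place of $c_4$, and $\mathbf q_1$ with $d'$ in place of $d_1$.

Let $P$ be the set of pins of $\mathbf Q$, and order all pins by their outer factors. An order-preserving injection of a finite chain into a chain with one more element moves each element at most to a neighbour. Since $c_3$ separates $c_1$ from $c'$, and $d_3$ separates $d'$ from $d_4$, we obtain:

> (†) No order-preserving injection $P\cup\{d'\}\to P\cup\{c',d'\}$ sends $c_1$ to $c'$. No order-preserving injection $P\cup\{c'\}\to P\cup\{c',d'\}$ sends $d_4$ to $d'$.

### 4.2. Two letters that share two blocks

**Proposition 4.2.** *Let $\mathbf V$ be modular, with $xyx$ an isoterm, and let $\sigma_2$ or $\sigma_3$ fail. Then $\mathbf V$ satisfies the identities $\mathbf p\,\underline{xy}\,\mathbf q\,x\mathbf ry\,\mathbf s$ of $\Lambda$ with linear $\mathbf r$.*

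*Proof.* Suppose one of them fails. Then $\sigma_1$ fails. We may assume that its left side is a frame with core $x\mathbf ry$ consisting of pins, except that the first occurrences of the $S$ pins $x,y$ form a common block $xy$.

If $\sigma_3$ fails, pad the core so that types alternate. Otherwise use $\sigma_3$ to move the $F$ pins out of $x\mathbf ry$. In both cases we may assume that $\mathbf r$ is non-empty and that no identity of $\mathbf V$ reverses two neighbours in the core.

Form $\mathbf v$ as follows. Take the core $x_1\mathbf r_1x_2\mathbf r_2y_1\mathbf r_3y_2$, and replace the block $xy$ by $x_2y_2\,b\,x_1y_1$. Replace the outer factor of each pin $z$ of $\mathbf r$ by those of $z_1,z_3,z_2$, in this order, and append $t_bb$. Obtain $\mathbf v_1,\mathbf v_2,\mathbf v_{12}$ by transposing $x_1y_1$, $x_2y_2$, or both. Let $\rho_1$ delete $y_2$ and let $\rho_2$ delete $x_1$.

Both words $\rho_i(\mathbf v)$ are isoterms. Indeed, reversing $x_iy_i$ would yield the given identity, and reversing $b$ and a neighbour would yield $\sigma_1$. Together they determine $\mathbf v$.

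No factor of length two is repeated in $\mathbf v$ or $\rho_i(\mathbf v)$. Hence, in a step from one of these words, each multiple letter has an image of length at most one. A non-trivial step transposes adjacent letters that occur again in a common block, so it transposes some $x_iy_i$.

A 1-step transposing $x_2y_2$ would map $\mathbf r_1x_2\mathbf r_2$ letter by letter onto $\mathbf r_2y_1\mathbf r_3$, contrary to the order $z_1,z_3,z_2$. Likewise, no 2-step transposes $x_1y_1$. A step from $\mathbf v$ by $\mathbf v_2\approx\mathbf v_{12}$ that transposes $x_1y_1$ must fix $x_1,x_2,y_1$. It would then send $b$ to $y_2b$, which is impossible. Lemma 3.1 gives a contradiction. ∎

### 4.3. A letter repeated in a block

**Proposition 4.3.** *Let $\mathbf V$ satisfy $x^2\approx x^3$, and let $\mathbf q$ be firmly repeatable with at least two pins. Suppose that, in every word equivalent to some frame with core $x^2\mathbf qx^2$, the letter $x$ stays in the core and does not occur between $c$ and $d$. Then $\mathbf V$ is not modular.*

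*Proof.* Let $\mathbf v$ have core $x^2c'\mathbf Qd'x^2$. Obtain $\mathbf v_1,\mathbf v_2,\mathbf v_{12}$ by inserting $x^2$ after $c'$, before $d'$, or in both places. Let $\rho_1$ delete $d'$ and let $\rho_2$ delete $c'$. Note that $\mathbf v_2\approx\mathbf v_{12}$ is an instance of $\mathbf v\approx\mathbf v_1$, and symmetrically.

Let $\mathbf u\sim\rho_2(\mathbf v)$. The first pin in its core is $c_1$. The copies of $\mathbf q$ ending in $d'$ and $d_4$ show that $x$ occurs only at the two ends of the core. In a step from $\mathbf u$ by $\mathbf v\approx\mathbf v_1$, the word $\phi(x)$ is a power of a letter.

Such a step merely changes an exponent that remains at least two, unless it inserts a power of $x$ between the ends of the core. In that case $\phi(c')$ contains $c_1$, and $P\cup\{c',d'\}$ covers $P\cup\{d'\}$. This contradicts (†). The class of $\rho_1(\mathbf v)$ is treated symmetrically. Thus (1) and (2) of Lemma 3.1 hold.

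A word as in (3) also has $x$ only at the ends of its core. A non-idle step by $\mathbf v_2\approx\mathbf v_{12}$ would cover $P\cup\{c',d'\}$ by $P\cup\{c'\}$, which is impossible. ∎

**Proposition 4.4.** *Let $\mathbf q$ be repeatable, $j\in\{1,2\}$, and $\mathbf w$ a frame with core $x\mathbf qx^j$. Then $\mathbf V$ is not modular if the following conditions hold.*

- (H1) *In each word equivalent to $\mathbf w$, the first $x$ begins the core, the $(j+1)$th $x$ lies in the core after $d$, and no $x$ immediately follows $t'$.*
- (H2) *If $j=1$, then $\mathbf Q$ consists of pins, or it consists of pins and squares and $\Phi$ holds. If $j=2$, then $\sigma_3$ holds, $x^2$ is an isoterm, and the non-pins of $\mathbf Q$ occur twice.*
- (H3) *Each word equivalent to $\mathbf w$ has exactly $j+1$ occurrences of $x$; or $j=1$, $\Phi$ holds, and one of the following is true:*
  - *$xyx\approx xyx^2$ holds and $x$ always stays in the core;*
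  - *$xyx$ is an isoterm, $ztxzx\approx ztx^2zx^2$ holds, and the core always contains exactly two occurrences of $x$.*

*Proof.* Let $\mathbf v$ have core
$$x\,c'\,y\,\mathbf Q\,x^j\,d'\,y^j.$$
Obtain $\mathbf v_1,\mathbf v_2,\mathbf v_{12}$ by substituting $x^3$ for $x$, $y^3$ for $y$, or both. Let $\rho_1$ delete $y$ and let $\rho_2$ delete $x$.

If $j=1$, let both $\rho_i$ also square the non-pins of $\mathbf Q$. By applying this squaring to a step, we may assume that these letters occur in every image $\phi(a)$ as squares. Condition (1) of Lemma 3.1 follows from (H1).

Let $\mathbf u\sim\rho_2(\mathbf v)$. By closedness, and by (H1) applied to the copies of $\mathbf q$, all pins of $P\cup\{d'\}$ lie between the first and the $(j+1)$th $y$. The first of these pins is $c_1$.

Consider a step from $\mathbf u$ by $\mathbf v\approx\mathbf v_1$; every 1-step is of this form. The word $\phi(x)$ is repeated in a block, so it contains no core occurrence of a pin. Suppose that a copy of it contains the first $y$. Since fewer than three occurrences of $y$ precede $c_1$, the word $\mathbf u$ is an instance of $\mathbf v$, not of $\mathbf v_1$. Then $P\cup\{c'\}$ covers $P\cup\{d'\}$, necessarily with $\psi(c_1)=c'$. This contradicts (†).

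Every other such step is idle. If $j=2$, it has $\phi(x)=1$. If $j=1$ and $xyx\approx xyx^2$ holds, then $\phi(x)$ acts as a product of commuting idempotents. In the remaining cases with $j=1$, a non-empty $\phi(x)$ is a product of squares of non-pins of $\mathbf Q$, or a power of $y$ in an outer block $y^a$ or $y^azy^b$. These steps are idle by (H2) and (H3). The same argument applies to $\rho_1(\mathbf v)$, using the second half of (†). This proves (2).

We need two more properties of $\mathbf u\sim\rho_2(\mathbf v)$. First, (H1) for the copy $\mathbf q_2$ shows that, outside the core, $y$ can occur only among or after the right outer factors of $\mathbf q_2$.

Second, $c'$ precedes the first $y$. Suppose it does not. Project $\mathbf u$ onto $y$ and the copy $\mathbf q_4$, and also onto $y$ and the copy beginning with $c'$. The two projections coincide up to renaming and, if $j=2$, up to the position of the middle $y$, which $\sigma_3$ can change. The first is equivalent to a copy of $\mathbf w$. The second is equivalent to a word whose core begins with $c'$. This contradicts (H1).

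Now take a word as in (3). A step by $\mathbf v_2\approx\mathbf v_{12}$ that is not idle under $\rho_1$ must have the first $x$ in a copy of $\phi(x)$. Then the pins of $c'y^3\mathbf Q$ cover $P\cup\{c'\}$, so $\psi$ fixes $c'$ and $c_1$. The outer blocks of these pins contain no $y$, and hence neither do $\phi(c')$ and $\phi(c_1)$. The first $y$ therefore lies in $\phi(y)^3$. Thus three occurrences of $y$ precede $c_1$, a contradiction. ∎

**Corollary 4.5.** *Let $\mathbf V$ be modular, with $xyx$ an isoterm. If $\mathbf q$ consists of pins, then every frame with core $x\mathbf qx$ is equivalent to a word containing $x^2$.*

*Proof.* If $\sigma_3$ holds, move the $S$ pins out to the left and the $F$ pins out to the right. Otherwise take a counterexample $\mathbf w$ with a shortest alternating $\mathbf q$.

Any word equivalent to $\mathbf w$ has two occurrences of $x$ in some block. For otherwise $x$ is gathered, and restoring its profile creates $x^2$. By minimality, the core of such a word is $x\mathbf qx$, or some outer block is $xzx$.

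Consider the frame $\mathbf w^*$ with core $x\mathbf q_1\mathbf h\mathbf q_2x$, and a word equivalent to it. Projecting onto either copy of $\mathbf q$ cannot create $x^2$. Hence no outer block is $xzx$, and the core is unchanged. Any further occurrences of $x$ would arise from $\mathbf w^*$ by a substitution attaching them to simple letters. Applying that substitution twice would create $x^2$. So $\mathbf w^*$ is an isoterm, contrary to Proposition 4.4. ∎

### 4.4. Varieties satisfying $\sigma_3$

Consider the following condition.

> (∗) The words $x^2$ and $xyx$ are isoterms, $\sigma_3$ and $\Lambda$ hold, and both $\underline{xy}xty$ and its dual fail.

Under (∗), a letter occurring twice keeps its profile. An $F$ pin keeps its order relative to the first occurrences of the other $F$ pins and of the non-pins that occur twice. The dual statement holds for $S$ pins.

**Proposition 4.6.** *A modular variety with* (∗) *satisfies all identities* (2.2) *in which no letter occurs more than twice in $\mathbf r$.*

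*Proof.* Suppose that such an identity $\iota$ fails. We may take its left side to be a frame with core $xy\,\mathbf r\,x$, except that $y$ has two outer factors on the right. Pad $\mathbf r$ so that it begins and ends with $FES$. Let $\mathbf v$ have core
$$f_0\,x_1y_1\,f_1\,x_2y_2\,f_2\,\mathbf r\,x_1\,g\,x_2.$$
Here $g$ is an $S$ pin, and the $f_i$ are $F$ pins whose outer factors come first on the right. Each outer factor of $y$ is replaced by outer factors of $y_1$ and $y_2$. Obtain $\mathbf v_1,\mathbf v_2,\mathbf v_{12}$ by transposing $x_1y_1$, $x_2y_2$, or both. Let $\rho_1$ delete $y_2$ and let $\rho_2$ delete $y_1$. Condition (1) of Lemma 3.1 holds because $\iota$ fails.

We claim that if $\mathbf u\sim\rho_i(\mathbf v)$, then the first $y_i$ is its only occurrence in the core, lies between $f_{i-1}$ and $f_i$, and follows the first $x_i$.

Suppose that the profile of $y_i$ had an occurrence before the core, or none or at least two in the core. Giving $y$ this profile and using $\sigma_3$ and $\Lambda$ would prove $\iota$. So this does not happen, and we may gather $y_i$ and restore its profile without moving its first occurrence. Reversing $y_i$ and one of the $f_l$ would give $\underline{fy}\,tf\,sy\,s'y$, which implies $\iota$.

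Finally, suppose that $y_i$ precedes $x_i$. Then two first occurrences, or two last occurrences, are ordered differently in $\mathbf u$ and $\rho_i(\mathbf v_i)$ only if both letters occur twice in the core. Sorting by $\sigma_3$ and $\Lambda$ gives $\mathbf u\sim\rho_i(\mathbf v_i)$, and hence $\iota$. This proves the claim.

In a 1-step from $\mathbf u\sim\rho_2(\mathbf v)$, the word $\phi(y_1)$ is a power of $y_2$, and $\phi(x_1)$ contains no pin. By $\sigma_3$, the step is idle unless both transposed factors contain first occurrences. By the claim, $\phi(x_1)$ then contains $x_2$.

Lemma 4.1 still applies here, since a letter occurring three times cannot cover a pin. The $S$ pins of $\mathbf r$ would have to cover themselves and $g$, which is impossible. Likewise, a non-idle 2-step on the class of $\rho_1(\mathbf v)$ would cover $f_1,f_2$ and the $F$ pins of $\mathbf r$ with one pin too few. This proves (2).

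For (3), a step by $\mathbf v_2\approx\mathbf v_{12}$ that is not idle under $\rho_1$ has $x_1$ in $\phi(x_1)$. Counting $F$ pins shows that $\psi$ fixes $f_1$ and $f_2$. Their images do not contain $x_2$, so $\phi(f_1)$ does not contain $y_2$. Nor does $\phi(f_2)$, for then $\Lambda$ would transpose $y_2$ and $f_2$.

Thus $\phi(y_2x_2)$ contains $x_2$ and, later, $y_2$. Since $x_2$ occurs only twice, it is not in $\phi(y_2)$. Hence $y_2$ is in $\phi(x_2)$ and occurs twice in the core, contrary to the claim. Lemma 3.1 now gives a contradiction. ∎

## 5. Identities defining varieties

### 5.1. Reduction of the systems

**Lemma 5.1.**

1. *The system $\Gamma_1$ follows from its identities with linear $\mathbf r$.*
2. *Under $\sigma_3$, the identities* (2.1) *follow from those in which no letter occurs more than twice in $\mathbf r$. If they or their duals hold, the same reduction applies to* (2.2).
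3. *Under $\Gamma_1$, $\Gamma_1^\delta$ or $\sigma_3$, the system $\Lambda$ follows from its identities with linear $\mathbf r$.*

*Proof.* (1) Induct on the length of $\mathbf r$. If $\mathbf r=\mathbf r_1z\mathbf r_2z\mathbf r_3$ displays the last two occurrences of $z$ in $\mathbf r$, then by induction
$$z\mathbf r_2z\mathbf r_3x\approx z^2\mathbf r_2\mathbf r_3x\approx z\mathbf r_2\mathbf r_3xz$$
in the given context. So one $z$ can be pushed out of $\mathbf r$. Gather $x$ by induction, and bring $z$ back in the same way.

(2) Argue likewise with the last two of three occurrences, first making them adjacent by $\sigma_3$. With the dual identities, push to the left.

(3) Under $\Gamma_1$ or $\Gamma_1^\delta$, push repeated letters out of $\mathbf r$ as above. Under $\sigma_3$, move the non-last occurrences in $\mathbf r$ to the left of $x$, beginning with the leftmost. ∎

### 5.2. Words with one multiple letter

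In this subsection $\theta$ is a theory for which $xy$ is an isoterm. It contains $Z_n$ and one system $\varepsilon\in\{\varepsilon_4,\varepsilon_5,\varepsilon_6\}$. The case of $\varepsilon_7$ is dual to that of $\varepsilon_4$.

The *degree* of a profile is the sum of its entries. Its *rank* is the number of its non-zero entries minus one. A *projection* retains only some of the simple letters. A *transversal* consists of one simple letter from each gap between consecutive non-zero entries. A profile is an instance of its projection onto a transversal.

For $1\le r<k$, put $\mathbf w_{r,k}=\langle1,\dots,1,k-r\rangle$, a profile of rank $r$. Call $(r,k)$ *reducible* in $\theta$ if $\mathbf w_{r,k}$ is $\theta$-related to a profile of degree $k$ and smaller rank.

The system $\varepsilon$ turns every profile of degree $k$ with $r\ge1$ simple letters into $\mathbf w_{r,k}$ or into a profile of rank less than $r$. Indeed, $\varepsilon_4$ lets a square absorb later occurrences, $\varepsilon_5$ moves surplus occurrences to the right, and $\varepsilon_6$ moves squares to the right.

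**Lemma 5.2.** *If a profile of degree $k$ is $\theta$-related to one of another degree, then it is $\theta$-related to $\langle k,0,\dots,0\rangle$, and $\theta$ contains $x^ky\approx yx^k$.*

*Proof.* By $Z_n$, a large power of $x$ absorbs all other occurrences and is central. So it suffices to show that the class contains profiles of unbounded degree. Induct on the number $r$ of simple letters, the case $r=0$ being clear.

If $\varepsilon$ turns either profile into one of rank less than $r$, that profile is an instance of a proper projection, and induction applies. Otherwise $\mathbf w_{r,l}\mathrel\theta\mathbf w_{r,l}x^m$ for some $l$ and some $m>0$, and we iterate. ∎

**Lemma 5.3.** *Let two profiles of degree $k$, with the same simple letters, be unrelated in $\theta$. Then their projections onto some set $T$ are unrelated, where either*

- *$(|T|,k)$ is irreducible, and one of the profiles is $\theta$-related to a profile that has $T$ as a transversal and projects to $\mathbf w_{|T|,k}$; or*
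- *$|T|=1$, and both are $\theta$-related to profiles of degree $k$ and rank $0$.*

*Proof.* Choose representatives $\mathbf e,\mathbf f$ of degree $k$ and least rank, with $r=\operatorname{rank}\mathbf e\ge\operatorname{rank}\mathbf f$. If $r=0$, take a letter separating the two non-zero entries.

If $r>0$, then $(r,k)$ is irreducible by minimality. Suppose that the projections onto every transversal of $\mathbf e$ are related. Then $\mathbf f$ has rank $r$, and every transversal of $\mathbf e$ is a transversal of $\mathbf f$. If the same holds with $\mathbf e$ and $\mathbf f$ interchanged, their non-zero entries occupy the same positions. They are then corresponding instances of related projections, a contradiction. ∎

Define $\overline{\mathbf w}_{r,k}$ to be
$$\langle1,\dots,1,k-r+1,0\rangle,\qquad\langle1,0,\dots,0,k-1\rangle,\qquad\langle0,\dots,0,k\rangle$$
for $\varepsilon=\varepsilon_4,\varepsilon_5,\varepsilon_6$ respectively. Under $\varepsilon_6$, all pairs with $k-r$ even are reducible.

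**Lemma 5.4.** *Let $r\ge2$, let $(r,k)$ be reducible in $\theta$, and let $k-r$ be odd if $\varepsilon=\varepsilon_6$. Then $\mathbf w_{r,k}\mathrel\theta\overline{\mathbf w}_{r,k}$. If $\varepsilon=\varepsilon_5$, then $(2,k)$ is also reducible.*

*Proof.* We apply Lemma 5.3. For $\varepsilon_4$, all proper projections of the two profiles are related by $\varepsilon_4$ itself.

Otherwise let $\mathbf w_{r,k}\mathrel\theta\mathbf f$, where $\mathbf f$ has degree $k$ and a zero entry. For $\varepsilon_5$ and $r\ge3$, deleting a simple letter not adjacent to this entry shows that $(r-1,k)$ is reducible. Hence $(s,k)$ is reducible for $2\le s\le r$. The projections onto single letters are related by $\varepsilon_5$.

For $\varepsilon_6$, the number of occurrences of $x$ before some $t_i$ has different parities in $\mathbf w_{r,k}$ and $\mathbf f$. So all profiles $\langle a,k-a\rangle$ are related. If $r\ge4$, delete two consecutive simple letters other than $t_i$. Then $\mathbf w_{r,k}$ retains only odd entries and $\mathbf f$ retains an even one, so $(r-2,k)$ is reducible. Again $(s,k)$ is reducible for $2\le s\le r$. ∎

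### 5.3. Free profiles

A profile is *free* in $\theta$ if $\theta$ contains $\mathbf p\,x^ey\,\mathbf s\approx\mathbf p\,yx^e\,\mathbf s$ whenever $\mathbf p\,x^e\,\mathbf s$ is an instance of the profile with $x\mapsto x$, the power $x^e$ represents one of its entries, and $y$ occurs in $\mathbf{ps}$. Freeness depends only on the $\theta$-class and is preserved by inserting zero entries.

Under $\sigma_2,\sigma_3$, only the first power of $x$ and a first occurrence of $y$ need checking. If the first power can shed occurrences to the left, then it passes $y$: shed them across $y$ and gather. Under $\Lambda$, a power passes $y$ as soon as an identity between profiles puts an $x$ beside the other $y$.

**Lemma 5.5.** *Let $\theta$ contain $\varepsilon_4$ or $\varepsilon_5$, and let $(1,k)$ be reducible, where $k\ge3$. Suppose that $\theta$ contains either*

- *$\sigma_2,\sigma_3$ and one of $\kappa_0,\kappa_2$; or*
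- *$\Lambda,\lambda_0$ and, in the case of $\varepsilon_5$, also $\lambda_0^\delta$.*

*Then $x^k$ is free.*

*Proof.* Suppose that $xyx^{k-1}\mathrel\theta x^ky$. Then $x^{k-1}$ can be shed to any position on the right. If the other $y$ comes later, apply $\kappa_0$, $\kappa_2$ or $\Lambda$. If it comes earlier, apply $\sigma_2,\sigma_3$ or $\lambda_0$.

Suppose that $xyx^{k-1}\mathrel\theta yx^k$. Then $x$ can be shed to the left, which settles the first alternative. In the second, $\varepsilon_4$ also permits shedding to the right, while the case of $\varepsilon_5$ is dual to the preceding paragraph. ∎

**Lemma 5.6.** *Let $\mathbf V$ be $\mathbf A_n$, $\mathbf B_{n,i}$ or $\mathbf C_{n,i}$, and let $\theta$ be a theory with isoterm $xy$. A profile whose $\theta$-class is larger than its $\sim$-class is free in $\theta$.*

*Proof.* The identities $\varepsilon_1$, $\varepsilon_2$ and $x^2y\approx xyx$ imply $\varepsilon_4$, and $\varepsilon_3$ implies $\varepsilon_5$. So Subsection 5.2 applies. By Lemma 5.2, and Lemma 5.3 for $\sim$, there are two possibilities. Either the profile is $\theta$-related to a single central power of $x$, and is free. Or it is $\theta$-related to $\mathbf w_{r,k}$ with zeros inserted, where $(r,k)$ is reducible in $\theta$ but not in $\sim$. There are no such pairs for $\mathbf A_n$.

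If $k=2$, then $\theta$ contains $xyx\approx x^2y$ or its dual. It also contains $x^2y^2\approx y^2x^2$, which in $\mathbf C_{n,i}$ follows from $x^2y^2\approx xyxy\approx yxyx$. Hence all multiple letters commute.

Let $k\ge3$. Row 1 of the table cannot occur. In row 6, the profile reduces to $x^k$, which sheds $x^2$ in both directions. In row 7, it reduces to a profile whose first power sheds to the left. In rows 2–5 with $r=1$, Lemma 5.5 applies: each of $\kappa_1,\kappa_3$ implies $\kappa_2$ modulo $\sigma_2$, and each of $\lambda_1,\mu_1$ implies $\lambda_0$. There remain rows 4 and 5 with $r\ge2$, where we use Lemma 5.4.

*Row 4.* The profile $\overline{\mathbf w}_{r,k}$ consists of single occurrences followed by $x^m$, where $m\ge2$. In $\theta$, the factor $x^{m-1}$ can be shed to the right. If the other $y$ follows $x^m$, use $\Lambda$, $\kappa_3$ or $\kappa_4$. Otherwise $\kappa_1$ suffices in $\mathbf B_{n,4}$. In $\mathbf C_{n,4}$, a single $x$ passes $y$ by $\kappa_1$ or $\lambda_1$, and $x^my\approx xyx^{m-1}\approx yx^m$ by $\lambda_2$ or $\lambda_3$.

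*Row 5.* The profile $\overline{\mathbf w}_{r,k}$ has two non-zero entries, and in $\theta$ one $x$ can be moved to any position between them. If the other $y$ lies between them, use $\Lambda$, $\kappa_1$ or $\kappa_5$. Otherwise use $\kappa_3$ in $\mathbf B_{n,5}$. In $\mathbf C_{n,5}$, the first power passes $y$ because
$$xy\,t\,x^{k-1}\approx xyx\,t\,x^{k-2}\approx yx^2\,t\,x^{k-2}\approx yx\,t\,x^{k-1},$$
the middle step being $\mu_1$ or $\mu_2$. The last power is treated dually. ∎

### 5.4. Words with several multiple letters

Here $\mathbf V$ satisfies either $\sigma_2,\sigma_3$, or $\Lambda$ and one of the four systems $\Gamma$. All theories considered have $xy$ as an isoterm.

Every letter can be gathered, with one exception. Under $\Gamma_2$ or $\Gamma_2^\delta$, this may fail for a *short* letter, that is, one with exactly two occurrences, both in the same block. By $\sigma_3$, $\Lambda$ and (2.2), a short letter commutes with short letters and with letters occurring at least three times. In particular, in a word with only two multiple letters both can be gathered.

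An *exchange* is an identity $\mathbf p\,x^ay^b\,\mathbf s\approx\mathbf p\,y^bx^a\,\mathbf s$ with $a,b\ge1$, in which the multiple letters are $x$ and $y$ and both are gathered. Under $\sigma_2,\sigma_3$, we require the displayed block to contain both first occurrences. Under $\Lambda$, we require it to be the only block containing both letters. If the relevant requirement fails, the identity holds in $\mathbf V$.

**Lemma 5.7.** *Theories $\theta'\subseteq\theta$ with the same identities between profiles and the same exchanges are equal.*

*Proof.* Let $\mathbf u\mathrel\theta\mathbf v$. Suppose first that all letters can be gathered modulo $\theta'$. Gather them, and make their profiles in the two words equal. We then sort the powers in each block of $\mathbf u$ into their order in $\mathbf v$.

If adjacent powers of $x$ and $y$ are inverted, they either commute in $\mathbf V$, or deleting the other multiple letters yields an exchange modulo $\sim$. This exchange lies in $\theta'$ and can be applied to $\mathbf u$. Under $\sigma_2,\sigma_3$, one first makes the later powers of $x$ and $y$ adjacent in their common blocks. Each such move removes one inversion, so $\mathbf u\mathrel{\theta'}\mathbf v$.

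Now let $\Gamma$ be $\Gamma_2$ or $\Gamma_2^\delta$. Suppose that $\theta$ changes a profile of degree two, or contains the exchange $x^2yty\approx yx^2ty$ or its dual. Then so does $\theta'$. With $\sigma_3$ and Lemma 5.2 this gives $\Gamma_1$ or $\Gamma_1^\delta$, and the preceding argument applies.

Otherwise gather all but the short letters, equalize profiles, and sort as before, moving occurrences of short letters singly. The only new inverted pairs not covered by $\mathbf V$ consist of two first, or two last, occurrences of a short letter and a letter occurring once in each of two blocks. Such a pair would give one of the two excluded exchanges. ∎

Call an identity *prime* if it lies in a join of two theories only when it lies in one of them. An identity $\mathbf u\approx\mathbf u'$ is prime if it belongs to every theory that enlarges the class of $\mathbf u$.

**Lemma 5.8.** *Suppose that every theory enlarging the class of a profile makes that profile free. Then all exchanges are prime.*

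*Proof.* Let $\mathbf u\approx\mathbf u'$ be an exchange, and let $\mathbf u\mathrel\theta\mathbf w$ with $\mathbf w\not\sim\mathbf u$. If $x$ or $y$ has inequivalent profiles in $\mathbf u$ and $\mathbf w$, freeness gives $\mathbf u\mathrel\theta\mathbf u'$. Otherwise gather both letters in $\mathbf w$ and restore their profiles. The result is equivalent to $\mathbf u$ or to $\mathbf u'$, hence to $\mathbf u'$. ∎

## 6. Proof of Theorem 2.1

**Necessity.** Let $\mathbf V$ be modular. Commutative varieties lie in $\mathbf A_2$, so we may assume that $xy$ is an isoterm.

### Case 1: $x^2$ is an isoterm

**Step 1: some $Z_n$ holds.** For a prime $p$, put
$$\alpha=[\varepsilon_1,\varepsilon_1^\delta],\quad\beta=[x^2y\approx xyx\approx yx^2],\quad\gamma=[xyx\approx x^{1+p}yx\approx xyx^{1+p}].$$
Then $\alpha\subseteq\beta\subseteq\alpha\vee\gamma$. The set $\{x^2y,xyx,yx^2\}$ is a $\beta$-class on which $\varepsilon_1,\varepsilon_1^\delta$ act trivially. By modularity it lies in one $\gamma$-class.

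The identities generating $\gamma$ preserve, in $x^ayx^b$, the residue of $a$ modulo $p$ and the vanishing of $a$ and of $b$. Consider the equivalences $x^ayx^b\sim x^cyx^d$. It follows that their differences $c-a$ have greatest common divisor $1$, that one of them has $a=0<c$, and that one has $b=0<d$.

Each of them yields $x^ayx^N\sim x^cyx^{N+a-c}$ for all large $N$, and dually. Thus, among the words $x^iyx^{n-i}$ with $n$ large, all positions of $y$ far from the ends are equivalent, and $y$ can be moved away from either end. This is $Z_n$.

**Step 2: one of $\varepsilon_4,\dots,\varepsilon_7$ holds.** Suppose not, and put $\mathbf u_i=x^iyx^{3-i}$. At most one pair of these words is equivalent, and its indices are $\{0,2\}$, $\{1,3\}$ or $\{0,3\}$.

If $x^3$ is not an isoterm, then $\mathbf u_0\sim\mathbf u_3$ by $Z_n$, and $\mathbf u_1,\mathbf u_2$ are isoterms. Indeed, an equivalent word containing $x^3$ would make them equivalent to $\mathbf u_3$. An equivalence with $x^2yx^2$ produces such a word by iteration.

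Put $\alpha=[\varepsilon_7]$, $\beta=[xyxzx\approx yx^2zx]$ and $\gamma=[\varepsilon_2]$. Among the $\mathbf u_i$, the theory $\beta$ only merges the classes of $\mathbf u_0,\mathbf u_1$, and $\gamma$ only merges those of $\mathbf u_2,\mathbf u_3$. So $\beta\cap\gamma$ does not enlarge the classes of $\mathbf u_1,\mathbf u_2$. These classes determine $xyxzx$ from its two projections, so it is an isoterm for $\beta\cap\gamma$. Being square-free, it is also an isoterm for $\alpha$. Yet $\alpha\subseteq\beta$ and
$$xyxzx\mathrel\gamma xyx^2z\mathrel\alpha yx^3z\mathrel\gamma yx^2zx,$$
contrary to modularity.

**Step 3: the remaining identities outside the table.** If $xyx$ is not an isoterm, then $\mathbf V$ lies in $\mathbf A_n$ or $\mathbf A_n^\delta$. Assume that it is an isoterm.

Suppose that $\sigma_2,\sigma_3$ hold. Apply Lemma 3.2 to $\sigma_1$, with $\Sigma=\{x^2y^2\approx y^2x^2\}$ and $\gamma=[xyx\approx x^2y]$. No non-trivial $\Sigma$-step is possible, so $\gamma$ contains $\sigma_1$ and hence $x^2y^2\approx y^2x^2$. The identity $xyx\approx x^2y$ preserves first letters. So some identity of $\mathbf V$ changes the first letter of a rearrangement of $x^2y^2$. After gathering, it becomes $x^2y^2\approx y^2x^2$. We call this *type B*. The case of $\sigma_1,\sigma_3$ is dual.

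In all other cases, Proposition 4.2 and its dual give $\Lambda$ for linear $\mathbf r$. We show that one of the systems $\Gamma$ holds. Then $\Lambda$ follows by Lemma 5.1, and we speak of *type C*.

Suppose that $\sigma_3$, $\Gamma_1$ and $\Gamma_1^\delta$ all fail. By Lemma 5.1, $\Gamma_1$ fails on a frame with core $x\mathbf qx$, and $\Gamma_1^\delta$ on one with core $x\mathbf q'x$, where $\mathbf q,\mathbf q'$ alternate. Apply Corollary 4.5 to the core $x\mathbf q'\mathbf h\mathbf qx$, with $\mathbf q'\mathbf h\mathbf q$ alternating. The resulting square lies before $\mathbf q$, or after $\mathbf q'$, or outside the core; in the last case $x^2$ is central. Projecting onto $\mathbf q$ or $\mathbf q'$ gives a contradiction.

Suppose that $\sigma_3$ holds. If $\underline{xy}xty$ or its dual holds, we get $\Gamma_1^\delta$ or $\Gamma_1$. Otherwise (∗) holds. Consider frames with core $x\mathbf qx^2$ in which the non-pins of $\mathbf q$ occur twice. We claim that each is equivalent to a word containing $x$ only as a single factor $x^3$.

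Take a counterexample with shortest $\mathbf q$, and a word equivalent to it. If $x$ met several blocks, we could gather it by $\sigma_3$ and restore its profile. If it occurred at least four times in one block, $\sigma_3$ would create $x^3$. In that case $x^3$ is not an isoterm, and it absorbs the other occurrences by $Z_n$.

So $x$ has exactly three occurrences, all in one block. By minimality, the first and the last are the two ends of the core. Moreover, $\mathbf q=c\,\mathbf r\,d$ with $c$ an $F$ pin and $d$ an $S$ pin, since otherwise $\sigma_3$ or $\Lambda$ moves an end occurrence inward. Proposition 4.4, with $j=2$ and the repeatable core $c\,ES\,\mathbf r\,FE\,d$, gives a contradiction. This proves the claim.

Now pad $\mathbf q$ with $FES$ at both ends. If $x^3$ does not commute with $F$ pins, the factor $x^3$ just obtained must begin the core, which gives (2.1) for these frames. If it does not commute with $S$ pins, we get the dual identities. If it commutes with both, it can be moved to the beginning of the core. Lemma 5.1, Proposition 4.6 and its dual now give $\Gamma_2$ or $\Gamma_2^\delta$.

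**Step 4: a row of the table holds.** We may assume that $\varepsilon_1$ fails and that $\varepsilon_4$ or $\varepsilon_5$ holds. Here we dualize if necessary in type C, where we may also assume that $\varepsilon_1^\delta$ fails.

A *test word* has three occurrences of $x$, two occurrences of $y$ in different blocks, and no other multiple letters. On test words, $\varepsilon_1$ leaves the first $x$ in place, $\varepsilon_2$ the first two, and $\varepsilon_3$ the first and the last. Call these occurrences *anchors*. Consider three situations:

- $l=1$, and $yx^3$ is an isoterm;
- $l=2$, and $xyxzx$ and $xyx^2$ are isoterms;
- $l=3$, the word $xyxzx$ is an isoterm, and $\{xyx^2,x^2yx\}$ is a class.

Take a test word $\mathbf u$ with $x$ in three different blocks and an anchor adjacent to $y$. Let $\Sigma$ express the freeness of the right side of $\varepsilon_l$. The transposition of the anchor with $y$ lies in $[\Sigma]\vee[\varepsilon_l]$.

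A non-trivial $\Sigma$-step requires a cube if $l=1$, and a square otherwise. The words allowed by Lemma 3.2 contain no such factor. So the transposition lies in $[\varepsilon_l]$. Along its deduction the anchors keep their blocks, and steps by $\varepsilon_l$ do not move them. Therefore:

> (‡) Some equivalence between test words, with the anchors and both occurrences of $y$ in the same blocks as in $\mathbf u$, reverses the chosen anchor and $y$.

We first obtain $\kappa_0$ or $\kappa_2$ in type B, and $\lambda_0$ in type C. Under $\Gamma_1^\delta$ or $\Gamma_2^\delta$, the identity $\lambda_0$ is automatic. Otherwise the factors $x^ayx^{3-a}$, $1\le a\le3$, are interchangeable whenever $y$ is multiple. This gives the required identity if $yx^3$ is not an isoterm.

If $yx^3$ is an isoterm, use (‡) with $l=1$. In type C, put the other $y$ on the left and retain one simple letter between the two occurrences of $y$; this gives $\lambda_0$. In type B, put the other $y$ on the right. Retaining one simple letter, gathering, and equalizing profiles gives
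$$x^ay\,t\,x^{3-a}y\sim yx^a\,t\,x^{3-a}y\qquad(1\le a\le3).$$
By $\varepsilon_4$ or $\varepsilon_5$ we may take $a=3$ or $a=1$, which gives $\kappa_0$ or $\kappa_2$. In type C we also get $\lambda_0^\delta$ by duality.

If $xyxzx$ is not an isoterm, Lemmas 5.2 and 5.4 give $\varepsilon_2$ or $\varepsilon_3$, so row 2 or 3 holds. If $(1,3)$ is reducible, then $xyx^2$ and $x^2yx$ are free by Lemma 5.5. After gathering, this yields $\kappa_1,\kappa_3$, all $\lambda_i$, and all $\mu_i,\mu_i^\delta$, so row 4 or 5 holds. Two possibilities remain.

*The identity $\varepsilon_4$ holds and (‡) applies with $l=2$.* Place the other $y$ before the block of the second anchor. In the resulting equivalence, delete the simple letters after that block.

- For the first anchor we get $\kappa_1$ and, in type C, $\lambda_1$.
- For the second anchor, in type C, we find that $xyx$ or $x^2y$ may be replaced by $yx^2$ in the contexts of $\lambda_2$ and $\lambda_3$. Under $\Gamma_1$ this gives those identities. Under the other three systems $\Gamma$ they are automatic.

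In type B, also take $\mathbf u=xy\,t\,x\,t'x\,s\,y$. In the resulting equivalence, the third $x$ lies either before the last block or in it. Deleting a suitable simple letter gives $\kappa_3$ or $\kappa_4$ respectively. Thus row 4 holds.

*The identity $\varepsilon_5$ holds and (‡) applies with $l=3$.* Choose the first anchor, and place the other $y$ before both anchors or after both. By deleting simple letters and applying $\varepsilon_5$, move the middle $x$ to the block of the first anchor. Then $xyx$ or $x^2y$ may be replaced by $yx^2$ in the contexts of $\mu_1$ and $\mu_2$.

Under $\Gamma_1$ or $\sigma_3$ this gives $\mu_1,\mu_2$, and under $\Gamma_1^\delta$ they are automatic. In type C their duals follow likewise. In type B, the identities $\mu_2$ and $\varepsilon_5$ give $\kappa_3$.

Finally, in type B take $\mathbf u=xy\,t\,x\,t'y\,s\,x$. If the middle $x$ in the resulting equivalence lies in the block of the second $y$, we get $\kappa_5$. Otherwise we move it to the last block, by deleting $t'$, gathering and applying $\varepsilon_5$, and get $\kappa_1$. Thus row 5 holds.

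### Case 2: $x^2$ is not an isoterm and idempotents are central

Some $Z'_n$ holds. Groups in $\mathbf V$ are abelian by Lemma 3.3, so $x^{2n+1}$ and $y^{2n+1}$ commute. Call $x$ *periodic* in $\mathbf w$ if $\mathbf w\sim x^{2n}\mathbf w$. This holds whenever $\mathbf w$ is equivalent to a word containing $x^2$.

If $xyx$ is not an isoterm, then all multiple letters are periodic and commute, so $\mathbf V\subseteq\mathbf G_n$. Otherwise, unless $\mathbf V$ lies in $\mathbf G_n$ or its dual, Proposition 4.2 and its dual give $\Lambda$ for linear $\mathbf r$. A periodic letter then commutes with every multiple letter $y$, since $x^{2n}$ can be inserted beside another occurrence of $y$. Corollary 4.5 and Lemma 5.1 give $\mathbf V\subseteq\mathbf H_n$.

### Case 3: $x^2$ is not an isoterm and $\mathbf V$ is aperiodic

Now $x^2\approx x^3$ holds. We show that $\mathbf V$ is distributive.

**Case 3.1: $x^2y^2\approx y^2x^2$ fails.** By Lemma 3.3, bands in $\mathbf V$ are commutative. So $\mathbf V$ has an identity in $x,y$ whose sides begin differently, and one whose sides end differently. With $e=x^2$ and $f=y^2$, they give $(ef)^2\sim f(ef)^2\sim(ef)^2e$. Hence $(ef)^2\sim(fe)^2$, and so $ef\not\sim(ef)^2$. It follows that $xx^+yy^+$ is stable.

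Suppose that $xyx\not\sim x^2yx$, so that the class of $xyx$ lies in $xyx^+$. Apply Lemma 3.2 to $\sigma_3$, starting from $xzxyty$, with $\Sigma=\{x^2y^2\approx y^2x^2\}$ and $\gamma=[xyx\approx x^2yx\approx xyx^2]$.

The theory $\gamma$ preserves the property that every $x$ precedes every $y$. So do the allowed $\Sigma$-steps, because $t$ separates the first two occurrences of $y$. This is a contradiction. Hence $xyx\sim x^2yx$, and dually $xyx\sim xyx^2$. Then $(xy)^2\sim(yx)^2$, and Proposition 3.5 applies.

**Case 3.2: $\Phi$ holds.** By Proposition 3.4, it suffices to derive $\Phi_2$ in situations (a)–(c).

Call $x$ *idempotent* in $\mathbf w$ if substituting $x^2$ for $x$ gives an equivalent word. This depends only on the class of $\mathbf w$. It holds if the first two occurrences of $x$ are adjacent, and in situation (b) it holds whenever $\mathbf w$ contains $x^2$. The system $\Phi_2$ follows from two claims, in which $\mathbf q$ is any sequence of pins and squares.

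- (I) In a frame with core $x^2\mathbf qx^2$, one may insert $x^2$ between all neighbouring terms of $\mathbf q$.
- (II) The letter $x$ is idempotent in a frame with core $x\mathbf qx$.

In situation (a), non-first occurrences can be squared, so only $F$ pins are needed.

A type is *left permeable* if, for a pin $z$ of that type, the frames with cores $zx^2$ and $x^2zx^2$ are equivalent. *Right permeable* is defined dually.

Suppose that a word equivalent to the first of these frames has an $x$ before the core occurrence of $z$. Then the type is left permeable. To see this, substitute $x^2$ for $x$. If that occurrence precedes $t$, we get $tx^2\sim x^2tx^2$. Otherwise substitute $tx^2$ for $t$.

Also, if two $F$ pins can change order, then $\sigma_1$ holds and $F$ is left permeable. The dual statements hold as well.

*Suppose first that all types in use are left permeable, or that all are right permeable.* This includes situation (c). Squares can then be duplicated across multiple letters in that direction, which gives (I).

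In (a) with $F$ left permeable, the square of the second $x$ spreads to the first, which gives (II). In the other cases, spread the squares of $\mathbf q$ beyond an end of the core. The result is an instance of a frame in which $\mathbf q$ consists of pins. In (b), claim (II) follows from Corollary 4.5. In (c) with $\sigma_3$, the two occurrences of $x$ can be made adjacent.

There remain (a) with $F$ not left permeable, and (c) with $\sigma_3$ failing. Here we may take $\mathbf q$ in a firmly repeatable family $\mathcal F$, namely the sequences $F^k$ in (a) and the alternating sequences in (c). We return to these below.

*Suppose next that some type $L$ is not left permeable and some type $R$ is not right permeable.* Then letters confined to the core stay in it, and (a) or (b) holds.

In (b) with $\sigma_3$, claim (I) is immediate, and $L=F$, $R=S$. Suppose that (II) fails, and pad $\mathbf q$ to the repeatable core $(FES)^k$. In every equivalent word, $x$ occurs before the first pin and after the last. A third $x$ would produce $x^2$ by $\sigma_3$. So Proposition 4.4 applies, a contradiction.

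Otherwise let $\mathcal F$ consist of the sequences that begin and end with pins and whose neighbouring terms are $LE$, $ER$ or, in (b), $FS$ or $SF$. They are firmly repeatable, and every $\mathbf q$ can be padded to one of them.

We prove (I) for $\mathbf q\in\mathcal F$ by induction on the number of pins. If there are at least two, Proposition 4.3 gives an equivalent word with $x$ strictly inside $\mathbf q$. Square all non-pins of the core, and multiply the core by $x^2$ at both ends. Since squares commute, the inner occurrences of $x^2$ divide $\mathbf q$ into pieces to which induction applies.

Suppose that (II) fails in (b). Pad $\mathbf q$ to begin with $L$ and end with $R$, and take the core $x\mathbf q_1\mathbf h\mathbf q_2x$. Every equivalent word has $x$ at both ends of the core. A third $x$ would create $x^2$ in the projection onto one copy. Proposition 4.4 again gives a contradiction.

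*It remains to prove* (II) *in situations* (a) *and* (c) *for $\mathbf q\in\mathcal F$.* Take a shortest counterexample. In (c), take $\mathbf q=S$ if that is a counterexample. Since $xyx^+$ is stable, the first two occurrences of $x$ in any equivalent word lie in the core.

They enclose all of $\mathbf q$. If $\mathbf q$ consists of pins, this follows from minimality. If $\mathbf q=F(EF)^k$, the first $x$ cannot pass the first pin. The second $x$ commutes with squares, so it can be moved to just after a pin, and minimality applies again.

In (a), the letter $x$ stays in the core, so (H1)–(H3) hold. In (c), a third $x$ in the core would create a square that spreads to the first $x$. An $x$ immediately after $t'$ would do the same after deleting $t'$, and the original frame is an instance of the word so obtained. Thus (H1) holds, and the core contains exactly two occurrences of $x$.

If $\mathbf q=S$, there are no other occurrences. Otherwise our choice of $\mathbf q$ gives $ztxzx\sim ztx^2zx^2$. So (H3) holds in both cases, and Proposition 4.4 contradicts modularity. This proves necessity.

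**Sufficiency.** Completely regular varieties and distributive varieties are modular. Let $\mathbf V$ be one of the listed varieties. Its completely regular members are commutative, so every theory either contains $xy\approx yx$ or has $xy$ as an isoterm. In particular, $xy\approx yx$ is prime.

We exhibit lattice homomorphisms that separate theories. Each prime identity gives a homomorphism to the two-element chain. Restriction to the powers of $x$ is also a homomorphism, because all other letters can be deleted from a deduction. Its values lie in the congruence lattice of the free monogenic monoid, which is distributive, and it separates commutative theories [7]. By passing to meets, it suffices to separate non-commutative theories $\theta'\subset\theta$.

*The varieties $\mathbf A_n$, $\mathbf B_{n,i}$ and $\mathbf C_{n,i}$.* For $k\ge2$, let $\pi_k(\theta)$ be the restriction of $\theta$ to the profiles $\langle a,k-a\rangle$. These form at most three $\sim$-classes, so $\pi_k$ takes its values in a sublattice of the diamond.

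The map $\pi_k$ clearly preserves meets. It also preserves joins: by Lemma 5.2, a deduction can leave or re-enter degree $k$ only at a profile related to $\langle k,0\rangle$ by the theory used in that step.

For each pair $(r,k)$ with $r\ge2$ that is irreducible in $\sim$, the identity $\mathbf w_{r,k}\approx\overline{\mathbf w}_{r,k}$ is prime by Lemmas 5.2 and 5.4. All exchanges are prime by Lemmas 5.6 and 5.8.

Suppose that all these homomorphisms agree on $\theta'\subseteq\theta$. Lemma 5.3, applied to $\theta'$, shows that the two theories have the same identities between profiles of equal degree. Lemma 5.2 extends this to unequal degrees. By Lemma 5.7, $\theta'=\theta$. Hence $\mathfrak L(\mathbf V)$ embeds in a power of the diamond and is modular.

*The varieties $\mathbf G_n$ and $\mathbf H_n$.* Call a profile $\mathbf e$ periodic in $\theta$ if $\mathbf e\mathrel\theta x^{2n}\mathbf e$. Periodic profiles are free, since $x^{2n}$ can be inserted anywhere.

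Every profile that is not an isoterm for $\theta$ is periodic. This is clear if its class contains a word with $x^2$. Otherwise take two distinct related profiles with entries $0$ and $1$. As in Lemma 5.3, some transversal of one projects the other to a profile with a zero entry. So $\langle1,\dots,1\rangle$ is related to a word containing $x^2$, or to a word obtained by deleting occurrences of $x$. In the latter case iteration produces $x^2$ as well. Consequently the identities $\mathbf e\approx x^{2n}\mathbf e$ are prime, and so are all exchanges by Lemma 5.8.

Let $D(\theta)$ be the subgroup of $\mathbb Z/n\mathbb Z$ formed by those $d$ for which $x^{2n+d}$ is central modulo $\theta$. If $x^ayx^b\mathrel\theta x^cyx^d$, then $a-c\in D(\theta)$. Hence $D$ preserves joins as well as meets.

Two periodic profiles are related exactly when deleting their simple letters gives related powers and their corresponding partial sums are congruent modulo $D(\theta)$. So these homomorphisms determine all identities between profiles, and by Lemma 5.7 they separate theories. All their targets are distributive. Thus $\mathbf G_n$ and $\mathbf H_n$ are distributive. ∎

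*Proof of Corollary 2.2.* The embedding was obtained above, since every distributive lattice embeds in a power of the two-element chain. Consider a subvariety of $\mathbf A_n$, $\mathbf B_{n,i}$ or $\mathbf C_{n,i}$ that omits $M(x^2y,yx^2)$. By Lemma 5.2, it identifies two of the words $x^2y,xyx,yx^2$. Then every $\pi_k$ has at most two classes, and the subvariety is distributive. Conversely, $M(x^2y,yx^2)$ generates a non-distributive variety [4]. ∎

## References

1. S. V. Gusev, *Varieties of aperiodic monoids with central idempotents whose subvariety lattice is distributive*, arXiv:2204.11055.
2. S. V. Gusev, *Varieties of aperiodic monoids with commuting idempotents whose subvariety lattice is distributive*, arXiv:2308.11544.
3. S. V. Gusev, *Varieties of monoids with a distributive subvariety lattice*, arXiv:2403.07913.
4. S. V. Gusev and E. W. H. Lee, *Cancellable elements of the lattice of monoid varieties*, Acta Math. Hungar. 165 (2021), 156–168.
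5. S. V. Gusev, E. W. H. Lee and B. M. Vernikov, *The lattice of varieties of monoids*, Japan. J. Math. 17 (2022), 117–183.
6. S. V. Gusev and B. M. Vernikov, *Two weaker variants of congruence permutability for monoid varieties*, Semigroup Forum 103 (2021), 106–152.
7. T. J. Head, *The varieties of commutative monoids*, Nieuw Arch. Wisk. (3) 16 (1968), 203–206.
8. E. W. H. Lee, *Maximal Specht varieties of monoids*, Mosc. Math. J. 12 (2012), 787–802.
9. F. Pastijn, *The lattice of completely regular semigroup varieties*, J. Austral. Math. Soc. Ser. A 49 (1990), 24–42.
10. M. V. Volkov, *Semigroup varieties with a modular subvariety lattice*, Dokl. Akad. Nauk 326 (1992), 409–413.
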